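\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\tO}{\widetilde O}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\title[Berge Hamilton decompositions]{A transversal Hamilton decomposition theorem for Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $r\ge3$ be fixed, let $n$ be large, and put $t=\lfloor(n-1)/2\rfloor$.
We prove that any $n$ $d$-regular $r$-graphs on the same $n$ vertices
decompose into rainbow Berge Hamilton cycles if
$d\ge\frac{\lfloor n/2\rfloor}{t}\binom t{r-1}$. Under the same
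condition, a single $d$-regular $r$-graph with $r\mid d$ decomposes into
Berge Hamilton cycles. The bound is sharp in both cases. Without
regularity, minimum vertex degree
$\delta\ge(2^{1-r}+\varepsilon)\binom{n-1}{r-1}$ gives
$\lfloor n\delta/r\rfloor$ disjoint rainbow cycles in a system and
$\lfloor\delta/r\rfloor$ disjoint cycles in a single $r$-graph.
These numbers are best possible.
\end{abstract}

\maketitle

\begingroup\small
\noindent\textit{2020 Mathematics Subject Classification.}\enspace
05C65, 05C45, 05C70.\par
\noindent\textit{Keywords.}\enspace
Berge Hamilton cycle, Hamilton decomposition, $r$-graph system, transversal.
\endgroup

\section{Introduction}

Nash-Williams asked whether a regular graph satisfying Dirac's condition
splits into Hamilton cycles and at most one perfect matching. Csaba,
K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT} proved this for large order
$n$ and every degree $d\ge\lfloor n/2\rfloor$. Joos and Kim~\cite{JK}
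found a rainbow Hamilton cycle in any $n$ Dirac graphs on $n$ common
vertices. For large $n$, Anastos and Chakraborti~\cite{AC} found $n/2$
disjoint ones, which is optimal.

A \emph{Berge Hamilton cycle} in an $r$-graph is a cyclic ordering
$v_1,\ldots,v_n$ of its vertices together with distinct hyperedges
$h_j\supseteq\{v_j,v_{j+1}\}$, its \emph{representatives}. An
\emph{$r$-graph system} $\cH=(H_1,\ldots,H_q)$ consists of $r$-graphs on
a common vertex set, its \emph{layers}. An \emph{edge} of $\cH$ is a pair
$(i,h)$ with $h\in H_i$, so copies of one $r$-set in different layers are
different edges. For $q\mid n$, a \emph{balanced} Berge Hamilton cycle
uses $n/q$ edges from each layer, and its $n$ underlying $r$-sets are
distinct. For $q=n$ this is a rainbow cycle, and for $q=1$ it is a Berge
Hamilton cycle of a single $r$-graph. Cycles are \emph{disjoint} if they
share no edge of $\cH$. A \emph{decomposition} is a family of disjoint
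cycles using every edge.

Bermond, Germa, Heydemann and Sotteau~\cite{BGHS} conjectured that the
complete $r$-graph decomposes into Berge Hamilton cycles when
$n\mid\binom nr$. This was proved by Bermond~\cite{Ber} and
Verrall~\cite{Ver} for $r=3$, and by K\"uhn and Osthus~\cite{KO} for
$r\ge4$ and $n\ge30$. Put $t=\lfloor(n-1)/2\rfloor$. For $2r<n$,
Kostochka, Luo and McCourt~\cite{KLM} showed that minimum vertex degree
$\binom t{r-1}+1$ forces one Berge Hamilton cycle. Chen, Jin and
Wei~\cite{CJW} showed that this degree in each of $n$ layers forces one
rainbow cycle. We prove that regular systems decompose completely from
almost the same degree onwards. Define
\begin{equation}\label{eq:threshold}
 D^*(n,r)=
 \begin{cases}
 \binom t{r-1},&n\text{ odd},\\[2pt]
 \frac n{n-2}\binom t{r-1},&n\text{ even}.
 \end{cases}
\end{equation}
At $r=2$ this formula gives the bound $\lfloor n/2\rfloor$
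of~\cite{CKLOT}.

\begin{theorem}\label{thm:main}
Let $r\ge3$, let $n$ be sufficiently large in terms of $r$, and let
$q\mid n$ and $r\mid qd$. If $d\ge D^*(n,r)$, then every system of $q$
$d$-regular $r$-graphs on $n$ vertices has a decomposition into balanced
Berge Hamilton cycles. This fails for the largest $d<D^*(n,r)$ with
$r\mid qd$.
\end{theorem}

A decomposition has $qd/r$ cycles, so $r\mid qd$ is necessary. It is
automatic for $q=n$. Slightly above the threshold, this number of cycles
is available without regularity.

\begin{theorem}\label{thm:packing}
Let $r\ge3$ and $\varepsilon>0$, let $n$ be sufficiently large, and let
$q\mid n$. If each of $q$ $r$-graphs on $n$ common vertices has minimum
vertex degree at least $\delta\ge(2^{1-r}+\varepsilon)\binom{n-1}{r-1}$,
then the system has $\lfloor q\delta/r\rfloor$ disjoint balanced Berge
Hamilton cycles.
\end{theorem}

Regular systems show that the number of cycles is optimal, and two
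disjoint cliques show that $2^{1-r}$ is optimal. For graphs the
corresponding statement is false: minimum degree close to $n/2$
guarantees only about $n/8$ disjoint Hamilton cycles (see~\cite{CKLOT}).
Our method also works at every positive density when there is no sparse
cut. An edge \emph{crosses} $S$ if it meets both $S$ and its complement.

\begin{theorem}\label{thm:connected}
There is an absolute constant $0<\zeta<1/50$ with the following property.
Let $r\ge3$ and $\varepsilon>0$, let $n$ be sufficiently large, and let
$q\mid n$, $r\mid qd$ and $d\ge\varepsilon n^{r-1}$. Let $\cH$ be a
system of $q$ $d$-regular $r$-graphs on $n$ vertices in which every set
$S$ with $|S|\le n/2$ is crossed by at least $n^{-\zeta}qd|S|$ edges.
Then $\cH$ has a decomposition into balanced Berge Hamilton cycles.
\end{theorem}

We now prove the sharpness in Theorem~\ref{thm:main}. For a $d$-regular
$r$-graph $H$, put
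\[
 I_H(S)=\sum_{h\text{ crosses }S}|h\cap S|=d|S|-r|H[S]|.
\]
A Berge Hamilton cycle has at most $|S|-1$ representatives inside a
nonempty proper subset $S$. If $q$ copies of $H$ have a decomposition,
then $I_H(S)\ge d$ follows. Let $d$ be the largest integer below
$D^*=D^*(n,r)$ with $r\mid qd$. Split the vertices into $A$ and $B$,
where $|A|=s=\lfloor n/2\rfloor$. Make $A$ complete and put
$x=d-\binom{s-1}{r-1}$.

For even $n$, make $B$ complete and add $2sx/r$ crossing edges with $sx$
incidences in each part. Here $sx<d$. For odd $n$, add
$\lceil sx/(r-1)\rceil$ crossing edges with $sx$ incidences in $A$. Their
number $y$ of incidences in $B$ satisfies
\[
 y\le\frac{sx}{r-1}+r=d-\frac{(s-r+1)(D^*-d)}{r-1}+r<d.
\]
Then add $(d|B|-y)/r\le\binom{|B|}r$ edges inside $B$. All these numbers
are integers because $r\mid nd$. In both cases each part has average
degree $d$. If $u,v$ lie in one part and $d_H(u)>d>d_H(v)$, replace $u$
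by $v$ in some edge so as to obtain a new $r$-set. Repeating this makes
$H$ regular, with $I_H(B)<d$.

Tight Hamilton cycles are special Berge Hamilton cycles. Joos, K\"uhn and
Sch\"ulke~\cite{JKS} obtained approximate decompositions into them under
a codegree condition; see also~\cite{FKS} for $\ell$-cycles. Exact
decompositions into these types of cycles are the subject of the recent
preprints~\cite{HHD,Ober}, and optimal packings in Dirac graphs are
treated in~\cite{Opt}. Our hypotheses involve no lower bound on
codegrees, and they allow about half of all pairs to lie in no edge.

As in~\cite{KO}, we construct ordinary cycles and assign most
representatives at the end by Hall's theorem. Independent random linear
forests account for almost all edges (Section~\ref{sec:forests}). The
main step inserts each leftover edge into one cycle, which passes another
edge of the same layer to a cycle that still needs one
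(Section~\ref{sec:gaps}). Both cycles adjust by P\'osa
rotations~\cite{Posa} that keep their representatives, as
in~\cite{KLM,CJW}. This is where $r\ge3$ is essential. We prepare both
pairs at each new endpoint, in the spirit of Woodall's hopping
lemma~\cite{Wo}, so that the rotations work in any order.
Section~\ref{sec:nocut} deduces Theorems~\ref{thm:packing}
and~\ref{thm:connected}. Section~\ref{sec:cut} treats sparse cuts and
completes the proof of Theorem~\ref{thm:main}. We also borrow the
assignment of colours to vertices from~\cite{JK,FHM}, and the replacement
of paths by fictive pairs from~\cite{CKLOT}.

\subsection{General notation}

Write $[n]=\{1,\ldots,n\}$. An \emph{arc} of an edge is an ordered pair
of distinct vertices in it, its \emph{tail} and \emph{head}. Let $x$ be
an end of an ordinary path, and let $y$ be an interior vertex not
adjacent to $x$. Let $p$ be the neighbour of $y$ further from $x$. The
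\emph{rotation from $x$ to $y$} replaces $py$ by $px$. It gives a path on
the same vertices in which $y$ replaces $x$ as an end.

An event holds \emph{with overwhelming probability} if it fails with
probability $n^{-\omega(1)}$. All our union bounds have polynomially many
terms. We use Chernoff's inequality, and the bounded differences
inequality for independent variables and for random permutations. We use
the local lemma in the following form (see~\cite{MR}). Suppose each bad
event depends on at most two of a family of independent variables, and
the events involving any one variable have total probability at most
$1/100$. Then all bad events can be avoided.

By Birkhoff's theorem, a nonnegative matrix with all row and column sums
at most one gives the edge probabilities of a random bipartite matching.
By Hall's theorem, a bipartite graph with parts of size $m$ and minimum
degree at least $m/2$ has a perfect matching.

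\section{Cycles with prescribed pairs and layers}\label{sec:requests}

A \emph{request} on an $n$-set $U$ is a triple $(M,Z,L)$. Here $M$ is a
set of disjoint pairs, $V(M)\subseteq Z\subseteq U$, and $L$ is a list of
$n-|M|$ layer indices, possibly repeated. A \emph{solution} is an ordinary
Hamilton cycle on $U$ containing $M$, together with edges representing
its other pairs. The layers of these edges must form the list $L$, and
their $r$-sets must be distinct and not contained in $Z$.

Given weights on the arcs of all edges, let $w_i^+(v)$ and $w_i^-(v)$ be
the total weights in $H_i$ with tail $v$ and with head $v$. Let $c(u,x)$
be the number of edges containing $u$ and $x$, divided by $qn^{r-2}$.

\begin{proposition}\label{prop:core}
There is an absolute constant $C_0$ such that the following holds for
$r\ge3$, $K\ge1$, $b>0$ and sufficiently large $n$. Let
$n^{-1/50}\le\theta\le n^{-b}$ and $\rho=\theta^{1/C_0}$. Let
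$\cH=(H_1,\ldots,H_q)$ be an $r$-graph system on an $n$-set $U$, with
$q\le Kn$. Let $(M_j,Z_j,L_j)$, $j\in[N]$, be requests, where
$\Delta=N/q\ge n^{r-1}/K$. Give every arc of every edge a weight at least
$1/K$, with total at most one on each edge. Suppose that
\begin{enumerate}
\item[(C1)] $w_i^\pm(v)\le\Delta$ and $\sum_iw_i^\pm(v)\ge(1-\theta)N$
for all $i$ and $v$;
\item[(C2)] each index $i$ occurs at most $Kn/q$ times in each list, and
its total number $n_i$ of occurrences satisfies
$(1-\theta)\Delta n\le n_i\le\sum_vw_i^+(v)$;
\item[(C3)] $|Z_j|\le\theta n$ for all $j$, and each vertex lies in at
most $\theta N$ sets $Z_j$.
\end{enumerate}
Suppose also that one of the following holds.
\begin{enumerate}
\item[(I)] Every $Z_j$ is empty, every list contains each index $n/q$
times, and $\sum_{u\notin S,\,x\in S}c(u,x)\ge\rho|S|(n-|S|)$ for all
$S\subseteq U$.
\item[(II)] Every vertex lies in at least $(1-\theta)q\binom{n-1}{r-1}$
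edges.
\end{enumerate}
Then the requests have pairwise disjoint solutions.
\end{proposition}

These hypotheses remain in force until the end of Section~\ref{sec:gaps}.
They imply $\Delta\le n^{r-1}$ and $n_i\le\Delta n$, and in case (I) they
imply $w_i^\pm(v)=\Delta$. Put $\tau=\rho^5$ and $U_j=U\setminus Z_j$.
Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $r$ and $K$. We
write $\tO(z)$ for a quantity at most $\rho^{-C}z$, where $C$ is absolute
and independent of $C_0$. We take $C_0$ large, so that every term
$\tO(\theta)$ below tends to zero.

\subsection{Links}

Let $x\in U_j$ and $u\in U\setminus\{x\}$. A \emph{link from $u$ to $x$}
consists of an entry of $L_j$, with index $i$, and a vertex
$p\in U_j\setminus\{u,x\}$, such that $\{x,p\}$ lies in at least
$\tau n^{r-2}$ edges of $H_i$ and $\{u,x,p\}$ lies in at least
$\tau n^{r-3}$. The digraph $\Gamma_j$ has an arc $ux$ when there are at
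least $\tau n^2$ such links.

\begin{lemma}\label{lem:links}
There is a set $W$ with $|W|\le\rho^3n$, empty in case \textup{(II)},
such that the following hold in every $\Gamma_j$.
\begin{enumerate}
\item[(i)] Each vertex of $U\setminus W$ has at least $\rho n/2$
out-neighbours.
\item[(ii)] If $R\subseteq U_j$ and $|U_j\setminus R|\ge\rho n/4$, then at
least $\rho|R||U_j\setminus R|/2$ arcs go from $U_j\setminus R$ to $R$.
\end{enumerate}
In particular, each vertex of $U_j$ has at least $\rho n/3$ in-neighbours
in $U_j$.
\end{lemma}
\begin{proof}
In case (I), all $\Gamma_j$ equal one digraph $\Gamma$. Fix $x$. At most
$\tau qn^{r-1}$ edges contain a pair $\{x,p\}$ lying in fewer than
$\tau n^{r-2}$ edges of their layer. If $ux\notin\Gamma$, then at most
$2\tau qn^{r-2}$ other edges contain $u$ and $x$. Hence
\[
 \sum_{u:\,ux\notin\Gamma}c(u,x)\le(r+1)\tau n.
\]
Since $c\le1$, the cut condition gives (ii). Let $W$ consist of the
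vertices violating (i). Each $u\in W$ has
$\sum_{x:\,ux\notin\Gamma}c(u,x)\ge\rho n/3$, so
$|W|\le3(r+1)\tau n/\rho\le\rho^3n$.

In case (II), count missing $r$-sets once for each entry of $L_j$. Each
vertex lies in $O(\theta n^r)$ of them. For fixed $x$, only
$O(\theta n^2)$ choices of an entry and $p$ therefore fail the condition
on $\{x,p\}$. If $ux\notin\Gamma_j$, at least $n^2/2$ choices fail the
condition on $\{u,x,p\}$, and $\Omega(n^{r-1})$ missing sets contain $u$
and $x$. Thus each vertex lies in only $O(\theta n)$ non-arcs with head
in $U_j$. Both assertions follow with $W=\varnothing$.
\end{proof}

\subsection{Bundles}

We orient an edge by choosing one of its arcs, and we declare some edges
\emph{active}. The \emph{bundle} $\beta(i,x,y)$ is the set of edges of
$H_i$ oriented as $xy$. It has at most $n^{r-2}$ members. It is
\emph{usable} if it has at least $\theta^2n^{r-2}$ members, and
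\emph{large} if it has at least $\tau^2n^{r-2}$. It \emph{offers} a
vertex $u\notin\{x,y\}$ if it is large and at least $\tau^2n^{r-3}$ of
its active members contain $u$.

Vertices of $W$ may be offered too rarely to start a rotation. We give
them a small surplus of oriented edges, which will keep them away from
the ends of our paths.

\begin{lemma}\label{lem:bundles}
Some of the edges can be oriented, and the active edges chosen, so that
the following hold.
\begin{enumerate}
\item[(i)] In each layer, a vertex outside $W$ is the tail of at most
$(1+\theta^2)\Delta$ edges, and a vertex of $W$ is the tail of
$(1+10\theta\pm\theta^2)\Delta$ edges. Over all layers, each vertex is
the tail of at least $(1-3\theta)N$ edges. The same holds for heads.
\item[(ii)] At least $n_i-\theta\Delta$ edges of $H_i$ are oriented.
\item[(iii)] In each usable bundle, the proportion of active members is
between $2/5$ and $3/5$.
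\item[(iv)] If $ux\in\Gamma_j$, there are at least $\tau^2n^2$ choices of
an entry $i$ of $L_j$ and $p\in U_j$ for which $\beta(i,x,p)$ offers $u$.
The same holds for $\beta(i,p,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in W$, each layer has at least $2\Delta-|W|n^{r-2}\ge\Delta$ edges
meeting $W$ exactly in $u$. In each of these, choose an arc $xy$ avoiding
$u$ and move weight at most $10\theta$ from it to each of $uy$ and $xu$,
so that $w_i^\pm(u)$ becomes $(1+10\theta)\Delta$. For $v\notin W$, this
only decreases $w_i^\pm(v)$, by $O(\theta|W|n^{r-2})\le\theta\Delta$. All
weights remain at least $1/(2K)$.

Orient the edges independently, with the weights as probabilities; an
edge is left unoriented with the remaining probability. Make each edge
active independently with probability $1/2$. Chernoff's inequality gives
(i)--(iii). For (ii), note that $\theta\Delta$ exceeds $n^{r/2}$ by a
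positive power of $n$. It also shows that both bundles of every link are
large and, if $r\ge4$, that they offer $u$. If $r=3$, the edge
$\{u,x,p\}$ of $H_i$ is active with a specified arc with probability at
least $1/(4K)$, independently for different $(i,p)$. Each $(i,p)$ accounts
for at most $Kn$ of the at least $\tau n^2$ links, so (iv) follows again.
\end{proof}

Fix such a choice from now on.

\section{Random linear forests}\label{sec:forests}

A \emph{labelled arc} for request $j$ is an arc $xy$ on $U_j$ together
with an entry of $L_j$, of index $i$, such that $\beta=\beta(i,x,y)$ is
usable. Its \emph{mass} is $|\beta|/(\Delta n)$. A \emph{labelled forest}
is a union of vertex-disjoint directed paths of labelled arcs with
distinct entries. Its mass $p(Q)$ is the product of the masses of its
arcs. The mass of a family is the sum of the masses of its members.

\begin{lemma}\label{lem:forest}
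For every $j$ there is a random labelled forest $F_j$ with the following
properties.
\begin{enumerate}
\item[(i)] Each labelled forest $Q$ with at most five arcs lies in $F_j$
with probability at least $(1-O(\theta))p(Q)$.
\item[(ii)] Each labelled arc $\alpha$ lies in $F_j$ with probability at
most $(1-3\theta)p(\alpha)$. Any given pair is adjacent in $F_j$ with
probability $O(\theta)$. If this is not the pair of $\alpha$, both events
occur with probability $O(\theta p(\alpha))$.
\item[(iii)] Let $\mathcal Q$ be a fixed family of labelled paths with
one or two arcs. With overwhelming probability, $F_j$ contains at least
$p(\mathcal Q)-O(\theta n)$ of them, has $n-O(\theta n)$ arcs, and has
degree two at every vertex of $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=\lceil\theta^{-3}\rceil$. Choose a uniform injection $\lambda$
from $U_j$ to the entries of $L_j$. Independently, give each vertex of
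$U_j$ a uniform level in $\mathbb Z_s$. If $y$ is one level above $x$ and
$\beta=\beta(\lambda(x),x,y)$ is usable, put
\[
 \pi(x,y)=(1-5\theta)s|\beta|/\Delta=O(s/n).
\]
Put $\pi(x,y)=0$ otherwise. Apply the bounded differences inequality to
the row and column of each vertex, after fixing its own level and entry.
By Lemma~\ref{lem:bundles}(i), the following hold with overwhelming
probability. Row and column sums are at most one outside $W$, and lie in
$[1,1+O(\theta)]$ on $W$. In each row or column, the entries indexed by
$W$ sum to at most $\rho^2$. Each level has at most $2n/s$ vertices.

Scale down the entries between $W$ and its complement, by factors
$1-O(\theta)$, so that the rows and columns of $W$ sum to exactly one.
Between each two consecutive levels, independently choose a random
matching with these edge probabilities. Their union consists of directed
paths and cycles and has degree two on $W$. Label each arc $xy$ by
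$\lambda(x)$.

Every cycle has at least $s$ vertices. Along a path with $s$ vertices
from a given start, each step enters $W$ with conditional probability at
most $\rho^2$. With overwhelming probability, every cycle thus has at
least $s/3$ arcs avoiding $W$. Delete a uniformly chosen one from each
cycle to obtain $F_j$. At most $n/s$ arcs are deleted, each with
conditional probability at most $3/s$. If an earlier requirement fails,
let $F_j$ be empty.

Let $Q$ have $m\le5$ arcs. With probability at least
$(1-O(1/s))(ns)^{-m}$, its tails receive the right entries, each arc goes
up one level, and the tails have distinct levels. Its arcs then belong to
independent matchings, which gives (i). The first bound in (ii) follows
from $|L_j|\ge(1-\theta)n$. The other two hold because adjacent vertices
must have consecutive levels.

For (iii), note that $p(\mathcal Q)=O(n)$. Let $\Psi$ be the sum of the
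products of the unscaled values of $\pi$ along those members of
$\mathcal Q$ whose entries agree with $\lambda$. Its mean is at least
$p(\mathcal Q)-O(\theta n)$. Changing one level or transposing two
entries changes $\Psi$ by $O(s^2)$. It is therefore within $\theta n$ of
its mean with overwhelming probability. Given the levels and $\lambda$,
the number of members present before the deletions has mean at least
$(1-O(\theta))\Psi$. Each of the $s$ matchings affects this number by
$O(n/s)$, so a deviation of $\theta n$ has probability
$\exp(-\Omega(\theta^2s))$. Finally, the family of all labelled arcs has
mass $n-O(\theta n)$, by (C2), (C3) and Lemma~\ref{lem:bundles}.
\end{proof}

The arcs of the forests will be called \emph{positions}. A \emph{cherry}
is a labelled path with two arcs. It offers $u$ if both its bundles do,
and it is \emph{wide} if it offers at least $\tau^{10}n$ vertices of
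$U_j$. A vertex is \emph{accessible} in $F_j$ if it is the centre of a
wide cherry of $F_j$. The digraph $G_j$ has an arc $ux$ if $F_j$ has a
cherry with centre $x$ that offers $u$.

Let $e$ be an edge of $H_i$ with a specified arc $aa'$. A position $vv'$
of $F_k$, $k\ne j$, is a \emph{donor for $(j,e)$} if
\begin{enumerate}
\item[(D1)] its bundle is a large bundle of $H_i$, and $v,v'$ lie outside
$W$ and are accessible and nonadjacent in $F_j$;
\item[(D2)] $a$ and $a'$ are accessible in $F_k$, their two cherries and
$vv'$ are pairwise vertex-disjoint, and $e$ contains no arc of $F_k$.
\end{enumerate}

\begin{lemma}\label{lem:family}
Put $\gamma=\tau^{46}$. There are labelled forests $F_1,\ldots,F_N$, each
with $n-O(\theta n)$ arcs and degree two on $W$, such that the following
hold for every usable bundle $\beta$ and every $j$.
\begin{enumerate}
\item[(i)] Between $(1-O(\theta))|\beta|$ and $|\beta|$ forests use
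$\beta$.
\item[(ii)] For each $u$ outside the arc of $\beta$, only
$O(\theta n^{r-2})$ forests use $\beta$ and have fewer than two arcs at
$u$.
\item[(iii)] For each $e\in\beta$, at most $|\beta|/10$ forests use
$\beta$ and have a second arc inside $e$.
\item[(iv)] For each $u\in U\setminus W$ and each $a$ accessible in
$F_j$, there is a random walk from $u$ to $a$ in $G_j$ with between $2$
and $\rho^{-3}$ steps. Given the preceding vertices, each internal vertex
takes any specified value with probability at most $1/(\gamma n)$.
\item[(v)] For every edge $e$ and every specified arc of $e$, there are
at least $\gamma\Delta n$ donors for $(j,e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the forests independently by Lemma~\ref{lem:forest}. Each
assertion will hold with overwhelming probability.

\step{Use of bundles.}
By (C2) and (C3), the bundle $\beta$ gives between
$(1-O(\theta))\Delta n$ and $\Delta n$ labelled arcs over all requests.
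Since $|\beta|\ge\theta^2n$, assertions (i) and (iii) follow from
Lemma~\ref{lem:forest} and Chernoff's inequality.

Let $\sigma_j$ be the mass of the labelled arcs for request $j$ with tail
$u$. Lemma~\ref{lem:bundles}(i), (C2) and (C3) give
$\sigma_j\le1+O(\theta)$ and $\sum_j\sigma_j\ge(1-O(\theta))N$. Fix a
labelled arc $\alpha$ with bundle $\beta$. The arcs at $u$ sharing a
vertex or an entry with $\alpha$ have mass $O(1/n)$. By
Lemma~\ref{lem:forest}(i),(ii), the probability that $F_j$ contains
$\alpha$ but no arc leaving $u$ is at most
$p(\alpha)(1-\sigma_j+O(\theta))$. For each $j$, these arcs $\alpha$ have
total mass $O(1/(qn))$. Summing gives
$O(\theta N/(qn))=O(\theta n^{r-2})$. The same bound holds for entering
arcs, and Chernoff's inequality gives (ii).

\step{Accessible vertices.}
A labelled arc with a large bundle has mass at least $\tau^2/n^2$. By
Lemma~\ref{lem:bundles}(iv), if $ux\in\Gamma_j$, the cherries with centre
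$x$ that offer $u$ have mass at least $\tau^9$. All cherries with centre
$x$ have mass at most two, and $x$ has at least $\rho n/3$ in-neighbours
in $U_j$. Therefore
\begin{equation}\label{eq:wide}
 \text{the wide cherries with centre $x\in U_j$ have mass at least }\tau^{10}.
\end{equation}
For each $u$ and each set $R\subseteq U_j$ fixed in advance,
Lemma~\ref{lem:forest}(iii) gives
\begin{equation}\label{eq:sample}
 |N^+_{G_j}(u)\cap R|\ge\tau^9|N^+_{\Gamma_j}(u)\cap R|-O(\theta n).
\end{equation}
Sum this over $u\in U_j$. It follows that if $|R|\ge\tau n$, then at
least $\tau^{10}|R|$ vertices of $R$ are accessible in $F_j$.

\step{Walks.}
For each possible wide cherry, let $R_0$ be the set of vertices of $U_j$
that it offers. Obtain $R_{l+1}$ from $R_l$ by adding all vertices of
$U_j$ with at least $\tau^{11}n$ $\Gamma_j$-out-neighbours in $R_l$. While
$|U_j\setminus R_l|\ge\rho n/4$, Lemma~\ref{lem:links}(ii) shows that at
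least $\rho^2n/16$ vertices are added. Hence
$|U_j\setminus R_m|<\rho n/4$ for some $m\le16/\rho^2$. Every
$u\notin W$ has at least $\rho n/4$ $\Gamma_j$-out-neighbours in $R_m$.

There are polynomially many cherries, so \eqref{eq:sample} applies to all
these sets. Use the sets of the cherry at $a$. From $u$, move to a
uniform $G_j$-out-neighbour in $R_m$. From $R_{l+1}\setminus R_l$, move
to a uniform $G_j$-out-neighbour in $R_l$. From $R_0$, move to $a$. Each
random choice has at least $\tau^{21}n$ options, proving (iv).

\step{Donors.}
Let $e$ lie in $H_i$ and have specified arc $aa'$. By
Lemma~\ref{lem:bundles}(i),(ii), this layer has $\Omega(n^2)$ large
bundles with both ends in $U_j\setminus W$. Fix at least $\tau n$ tails,
and for each of them a set of at least $\tau n$ heads of such bundles.
Apply the consequence of \eqref{eq:sample} to these sets. The bundles
satisfying (D1) whose arcs avoid $a,a'$ then have total size at least
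$\tau^{25}\Delta n$.

Condition on $F_j$. Each of these bundles gives $(1-O(\theta))\Delta n$
labelled arcs in requests $k\ne j$ with $a,a'\in U_k$. Combine such an
arc with wide cherries at $a$ and $a'$. By \eqref{eq:wide}, the pairs of
cherries that give a labelled forest with three components have mass at
least $\tau^{20}-O(1/n)$. Apply Lemma~\ref{lem:forest}(i) to these
forests. The expected number of positions of layer $i$ in forests having
an arc inside $e$ is $O(\theta\Delta n)$. Thus the expected number of
donors is at least $\tau^{45}\Delta n/2$. The forests contribute
independently, at most $Kn/q$ donors each, so Chernoff's inequality
gives (v).
\end{proof}

\section{Closing the gaps}\label{sec:gaps}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Fix the forests of Lemma~\ref{lem:family}. Extend $F_j\cup M_j$ to an
ordinary Hamilton cycle $C_j$ on $U$, and call the added pairs
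\emph{gaps}. There are $O(\theta n)$ gaps in $C_j$, and none meets $W$.
Assign the unused entries of $L_j$ bijectively to them.

\step{Spare edges.}
Call every member of a non-usable bundle \emph{spare}. In a usable bundle
$\beta$ used $m$ times, declare $|\beta|-m$ inactive members spare. By
Lemma~\ref{lem:bundles}(ii), the number of gaps of layer $i$ exceeds its
number of spare edges by at most $\theta\Delta$. Since $|H_i|\ge n_i$, we
can make up any shortage with unoriented edges, given arbitrary arcs.
Assign to each gap its own spare edge of the right layer. In each layer,
every vertex is an end of $O(\theta\Delta)$ spare arcs. In particular,
each layer has $O(\theta\Delta n)$ gaps.

\step{Random exchanges.}
Let $uu'$ be a gap of $C_j$, with spare edge $e$ and arc $aa'$. Choose its
\emph{exchange} as follows, independently for different gaps.
\begin{enumerate}
\item Choose a uniform donor $vv'$ for $(j,e)$, say in $F_k$, and a
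uniform active member $f$ of its bundle.
\item Using Lemma~\ref{lem:family}(iv), independently choose walks from
$u$ to $v$ and from $u'$ to $v'$ in $G_j$, and from $v$ to $a$ and from
$v'$ to $a'$ in $G_k$.
\item For each step $xy$ and each of the two positions at $y$ in the
relevant forest, choose a uniform active member of its bundle containing
$x$. Place this edge on that position.
\end{enumerate}
The exchange also places $f$ in $C_j$ and $e$ in $C_k$. It \emph{uses}
the donor and the positions in (3). Call it \emph{sound} if it uses no
position twice, places no edge twice, and no edge placed in a cycle
contains an arc of that cycle's forest other than its own position.

An exchange is unsound with probability $\tO(1/n)$. Indeed, apart from an
event of this probability, each internal vertex of its walks has distance
more than two in $F_j\cup F_k$ from all other vertices of the walks.
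Together with (D1) and (D2), this ensures that the positions used are
distinct and have distinct bundles. The edge $e$ is not an active member
of a large bundle. For an edge chosen in (3), only $O(n^{r-4})$ of the at
least $\tau^2n^{r-3}$ options then contain a further arc, and none does
if $r=3$. For $f$, only $O(n^{r-3})$ options contain an arc of $F_j$.

\step{Loads.}
The \emph{resources} of an exchange are the positions it uses, the active
edges it chooses in (1) and (3), and the two pairs
$(j,\text{$r$-set of }f)$ and $(k,\text{$r$-set of }e)$. There are
$\tO(1)$ of them. We claim that the expected number of exchanges taking
any given resource is $\tO(\theta)$.

For one gap, a given position is the donor with probability at most
$1/(\gamma\Delta n)$. By Lemma~\ref{lem:family}(i), a given edge is $f$
with probability at most $3/(\gamma\Delta n)$. Both probabilities vanish
unless the layer is that of the gap. Summing over gaps gives
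$\tO(\theta)$ in each case. The donor lies in a given forest with
probability at most $K/(\gamma N)$. Each cycle has $O(\theta n)$ gaps,
and each $r$-set is spare at most $q$ times, so the claim holds for the
last two resources.

Now fix a request $l$ and a vertex $y$. The expected number of walks in
$G_l$ is $\tO(\theta n)$. The expected number ending at $y$ is at most
\[
 O(\theta n)\frac{O(\Delta)}{\gamma\Delta n}
 +O(\theta N)\frac{K}{\gamma N}=\tO(\theta).
\]
Here the first term counts gaps of $C_l$ whose donor contains $y$, and
the second counts spare arcs at $y$ whose donor lies in $F_l$. By
Lemma~\ref{lem:family}(iv), the expected number of internal visits to $y$
is also $\tO(\theta)$. This proves the claim for positions.

The expected number of walks in $G_l$ that start at a given vertex $x$ as
an end of a donor is $\tO(\theta)$. Every step has an internal vertex.
Hence a given step $xy$ occurs in $G_l$ an expected $\tO(\theta/n)$
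times, with an additional $\tO(1/n)$ if $x$ is an end of a gap of $C_l$.
An edge in a large bundle $\beta$ can be chosen in (3) for only $O(1)$
ordered pairs $xy$, and only in forests using $\beta$. By
Lemma~\ref{lem:family}(i),(ii), the expected number of times it is so
chosen is at most
\[
 \frac{n^{r-2}\,\tO(\theta/n)+O(\theta n^{r-2})\,\tO(1/n)}{\tau^2n^{r-3}}
 =\tO(\theta).
\]
The claim follows.

Take as bad events that one exchange is unsound, and that two exchanges
share a resource. Those involving a given gap have total probability
$\tO(\theta)$. The local lemma gives sound exchanges with disjoint
resources.

\step{Performing the exchanges.}
Treat the gaps one at a time. Delete $uu'$ from $C_j$, and rotate the
resulting Hamilton path along the two walks in $G_j$. At a step $xy$,
both positions at $y$ are still present, because no other step or
exchange uses them. The edges placed on both contain $x$. Whichever pair
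$py$ the rotation replaces, its edge can therefore represent $px$. The
path eventually has ends $v,v'$, and we close it with $f$. Similarly,
delete the donor $vv'$ from $C_k$, rotate the ends to $a,a'$, and close
with $e$. This removes one gap and preserves the list of layers of each
cycle. No other gap, and no pair of $M_j$ or $M_k$, is removed.

\step{The remaining representatives.}
Fix a usable bundle $\beta$. Each member chosen in (1) or (3) accounts
for one of its positions. Thus its unused positions are no more numerous
than its members that are neither chosen nor spare. There are at least
$|\beta|/3$ such members, since inactive members were never chosen. Join
a position to a member if that member contains no second arc of the same
forest. A position misses $O(n^{r-3})$ members, and a member misses at
most $|\beta|/10$ positions by Lemma~\ref{lem:family}(iii). Hall's
condition follows, so all these positions receive distinct members.

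In $C_j$, each edge placed on a position contains exactly one arc of
$F_j$, namely that position. The other representatives contain no arc of
$F_j$, and their $r$-sets are distinct by the choice of resources. All
$r$-sets in $C_j$ are therefore distinct. Each meets $U_j$, so we have
disjoint solutions.
\end{proof}

\section{Systems without a sparse cut}\label{sec:nocut}

In this section we use case (I) of Proposition~\ref{prop:core} with
$\theta=n^{-1/50}$. Solutions are then balanced Berge Hamilton cycles,
and (C1)--(C3) hold as soon as $w_i^\pm(v)=\Delta$ for all $i$ and $v$.

\begin{proof}[Proof of Theorem~\ref{thm:connected}]
Take $\zeta=1/(100C_0)$ and $N=qd/r$, and give every arc weight
$1/(r(r-1))$. Each edge crossing $S$ contains a crossing pair. Since
$\rho=n^{-2\zeta}$, the cut condition in (I) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Put $N=\lfloor q\delta/r\rfloor$ and $\Lambda=\binom{n-1}{r-1}$, so that
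$\delta-r\le r\Delta\le\delta$. If $|S|\le n/2$, each vertex of $S$ lies
in at least $\varepsilon\Lambda$ crossing edges of each layer. This gives
the cut condition. It remains to weight a single layer $H$.

Choose constants $0<\eta\ll\sigma\ll\varepsilon,1/r$. Spread weight
$\eta$ evenly over the pairs of each edge. We seek further nonnegative
weights on pairs, of total at most $1-\eta$ in each edge, with sum
$g(v)=2\Delta-2\eta d_H(v)/r$ at every vertex $v$. Splitting each pair's
weight equally between its arcs will then finish the proof.

By linear programming duality, it suffices to show for all real vectors
$y$ that
\[
 \sum_vy_vg(v)\le(1-\eta)\sum_{h\in H}m_y(h),\qquad
 m_y(h)=\max\bigl(\{0\}\cup\{y_u+y_v:u,v\in h,\ u\ne v\}\bigr).
\]
Write $y$ as the integral over $z>0$ of
$\mathbf1_{\{y>z\}}-\mathbf1_{\{y<-z\}}$. In each edge, the two largest
coordinates of $y$ give a maximizing pair for every $z$, and the sum on
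this pair never takes both signs. We may thus assume that
$y=\mathbf1_A-\mathbf1_B$, for disjoint sets of sizes $a$ and $b$.

If $b\ge(1/2+\sigma)n$, the left side is at most
$-4\sigma\Delta n+\eta\Lambda n<0$. Otherwise, observe that
$m_y(h)\ge2|h\cap A|/r$ unless $h$ has one vertex in $A$ and all others in
$B$. The number of such edges is at most
\[
 a\binom b{r-1}\le b\,\frac{n^2}4\,\frac{b^{r-3}}{(r-1)!}
 \le b(2^{1-r}+\varepsilon/2)\Lambda.
\]
After multiplication by $r/2$, the required inequality follows from
\[
 r\Delta(a-b)+\eta b\Lambda+b(2^{1-r}+\varepsilon/2)\Lambda
 \le r\Delta a\le\sum_{v\in A}d_H(v).\qedhere
\]
\end{proof}

\section{Systems with a sparse cut}\label{sec:cut}

\begin{lemma}\label{lem:incidence}
Let $H$ be a $d$-regular $r$-graph on $n$ vertices, where $r\ge3$, $n$ is
large and $d\ge D^*(n,r)$. If $n/3\le|S|\le2n/3$, then $I_H(S)\ge d$.
\end{lemma}
\begin{proof}
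Put $m=|S|$, so that $I_H(S)\ge m\bigl(d-\binom{m-1}{r-1}\bigr)$. For
$m=n/2$ this is at least $d$ by \eqref{eq:threshold}. For $m\le t$, we
have $\binom{m-1}{r-1}=\frac{m-r+1}m\binom m{r-1}$ and
$\binom m{r-1}\le d$, so $I_H(S)\ge(r-1)d$. At least $d$ edges then cross
$S$, which also proves the bound for its complement.
\end{proof}

Throughout this section, $\cH$ satisfies the hypotheses of
Theorem~\ref{thm:main}, but violates the cut condition of
Theorem~\ref{thm:connected}. Put $N=qd/r$ and $\mu=n^{-\zeta/3}$. There
are $nN$ edges, and each vertex lies in $rN$ of them. Implied constants
depend only on $r$.

\subsection{Exceptional vertices and colours}

A set violating the cut condition has size $n/2-O(\mu^3n)$, by the degree
bound. Among partitions with both parts of size at least $n/3$, choose
$(A^*,B^*)$ with the least number $\kappa$ of crossing edges. Then
$\kappa=O(\mu^3nN)$, and Lemma~\ref{lem:incidence} gives $\kappa\ge2N$.
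Counting degrees shows that both parts have size $n/2+O(\kappa/N)$.

A vertex is \emph{exceptional} if it lies in more than $\mu N$ crossing
edges. Let $X$ be the set of these vertices, and put $A_0=A^*\setminus X$
and $B_0=B^*\setminus X$. A layer is exceptional if more than a
proportion $\mu$ of its edges cross. An edge is \emph{bad} if it crosses,
meets $X$, or lies in an exceptional layer. Other edges are \emph{good}.

Split each layer at random into $n/q$ \emph{colours} of $N$ edges each.
The colours of exceptional layers are exceptional. The \emph{items} of an
edge are its colour, its vertices and its $r$-set. Items and layers that
are not exceptional are \emph{normal}; this includes every $r$-set. An
edge is \emph{tangled} if it has at least two exceptional items. Put
$\xi=\kappa/(\mu N)=O(\mu^2n)$. By counting and Chernoff's inequality, we
may fix the colours so that the following hold.
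\begin{enumerate}
\item[(E1)] Any two items belong together to $O(N/n)$ edges.
\item[(E2)] There are $O(\xi)$ exceptional items, each belonging to
$O(\xi N/n)$ tangled edges.
\item[(E3)] There are $O(\mu^2nN)$ bad edges, and each normal item
belongs to $O(\mu N)$ of them.
\end{enumerate}

A \emph{trimming} chooses a pair in every edge, its two \emph{ends}. It
is \emph{admissible} if, in the multigraph of chosen pairs, every vertex
of $X$ has degree $2N$ and the degrees in $B_0$ sum to $2N|B_0|$. The
degrees in $A_0$ then sum to $2N|A_0|$. Once an edge is trimmed, an
exceptional vertex counts as one of its items only if it is an end. The
meaning of tangled does not change.

A \emph{bridge} is a set of at most three bad edges whose pairs form a
path from $A_0$ to $B_0$ with interior in $X$, and which share no items
except the interior vertices. It is \emph{plain} if it is a single edge
with no exceptional item. A \emph{switch} is either a plain bridge, or
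two bad edges that have the same single exceptional item and whose
numbers of ends in $A_0$ differ by one. Bridges will connect the two
sides, and switches will correct parity. Put $c=1/(4r)$ and
$\eta=c/(100r)$.

\begin{lemma}\label{lem:bridges}
There is an admissible trimming with $N$ bridges and $N$ switches, all
pairwise edge-disjoint, having the following property. Call an item
\emph{heavy} if it occurs in more than $\eta N$ of these $2N$ objects.
Then no switch has a heavy item, and at least $cN$ of the bridges have
none.
\end{lemma}
\begin{proof}
Let $C$ be sufficiently large in terms of $r$.

\step{Case 1: $\kappa\ge CN$.}
First choose each pair of each edge with equal fractional weight. All
degrees are $2N$, and crossing pairs have total weight at least
$2\kappa/r$. In each colour, noncrossing pairs have weight at least
$N/3$. By the minimality of $\kappa$, a vertex is alone on its side in at
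most half its edges. Thus the noncrossing pairs at each vertex have
weight at least $N/(r-1)$.

Fix the degrees and the noncrossing weights at all vertices and in all
colours. These are $3n$ equations, so an extreme point of the resulting
polytope is fractional on at most $3n$ edges. By the integrality of
flows, these edges can be trimmed with all degrees preserved. We obtain
an admissible trimming satisfying the preceding bounds up to $O(n)=o(N)$.

Choose the $2N$ objects greedily, avoiding every item that already occurs
in $\lfloor\eta N\rfloor$ of them. There are $O(1)$ such items. They and
the previously used edges exclude $O(N)$ edges, and $O(\mu\kappa)$ edges
are tangled. Hence an untangled edge with a crossing pair is available.
If it has no exceptional item, it is both a bridge and a switch.
Otherwise, its exceptional item belongs to at least $N/r-o(N)$ untangled
edges with noncrossing pairs. At most $2\eta N$ of these are used. By
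(E1), we can choose an available one sharing no other item with the first
edge. The two edges form a switch. If the common item is a vertex, they
also form a bridge; if it is a colour, the first edge alone is a bridge.
No item becomes heavy.

\step{Case 2: $\kappa<CN$.}
Now $\xi=O(1/\mu)$, both $A_0$ and $B_0$ have size $n/2+O(1/\mu)$, and
there are $O(N/(\mu^2n))=o(\mu N)$ tangled edges. For either parity of
$n$, \eqref{eq:threshold} gives $d\ge(1+2/n)\binom{n/2-1}{r-1}$. For
$m=n/2+O(1/\mu)$, expansion of the binomial coefficient yields
\[
 m\Bigl(d-\binom{m-1}{r-1}\Bigr)
 \ge d\bigl(1+(r-1)(n/2-m)\bigr)-O\bigl(d/(\mu^2n)\bigr).
\]
Add these bounds for $m=|A_0|$ and $m=|B_0|$. In each layer, the edges
contained in neither $A_0$ nor $B_0$ have at least
$(2+(r-1)|X|)d-O(d/(\mu^2n))$ incidences with $A_0\cup B_0$. Those meeting
$X$ account for at most $(r-1)|X|d$. Summing over the normal layers, we
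find a set $Y$ of crossing edges with no exceptional items such that
\[
 2N-o(\mu N)\le|Y|\le2N.
\]

Trim the edges of $Y$ to plain bridges. We extend these to $2N$
edge-disjoint bridges. If $X$ is empty, use any other crossing edges.
Otherwise fix $v\in X$. More than $\mu N$ edges through $v$ cross the
partition, and by minimality this remains true when $v$ changes sides.
Discard the tangled ones. Either at least $\mu N/3$ edges through $v$ meet
both $A_0$ and $B_0$, or at least $\mu N/3$ lie in each of $A_0\cup\{v\}$
and $B_0\cup\{v\}$. In the first case use single edges. In the second,
use (E1) to form paths of length two through $v$. Call a trimming
\emph{compatible} if it contains these $2N$ bridges and has degree $2N$
on $X$.

By (E3), normal items are never heavy. If some compatible trimming is
admissible, we are therefore done, using $N$ edges of $Y$ as the
switches. Assume that none is.

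\step{A trimming that favours one side.}
Let $B$ consist of $B_0$ and all $v\in X$ for which at least $N$ edges
through $v$ lie in $B_0\cup\{v\}$. Let $A$ be its complement. For the
rest of the proof, crossing refers to $(A,B)$.

We construct a compatible trimming $T_B$. For $v\in X$, let $E_v$ be the
set of edges outside the bridges that meet $X$ exactly in $v$. Write
$|E_v|=rN-s_v$, so that $\sum_vs_v=o(N)$. Give each edge outside the
bridges and the sets $E_v$ as many ends in $A$ as possible. Each $v\in X$
then needs between $2N-s_v$ and $2N$ further pairs. Select that many
edges $e\in E_v$ with the smallest values of $|e\cap A|$, and make $v$ an
end of exactly these. Subject to this, give every edge of $E_v$ as many
ends in $A$ as possible.

If $v\in A$, fewer than $N$ edges of $E_v$ have $|e\cap A|=1$, and all
are selected. If $v\in B$, at least $N-s_v$ edges of $E_v$ lie inside
$B$. It follows that no edge meeting $A$ is trimmed inside $B$, and that
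each vertex of $X$ lies in at most $N+o(N)$ crossing pairs.

Let $I$ be the sum of $|e\cap B|$ over all crossing edges, and let $I_Y$
be its part from $Y$. Let $z$ count the crossing pairs of $T_B$ outside
$Y$. We claim that
\begin{equation}\label{eq:forced}
 (r-1)z\le I-I_Y+o(N).
\end{equation}
An edge with $|e\cap A|=1$ contributes $r-1$ to $I$. Apart from $o(N)$
edges, the other crossing pairs counted by $z$ come from the sets $E_v$.
Suppose that $E_v$ supplies $k>0$ of them.

For $v\in A$, they come from unselected edges with $|e\cap A|=2$, so
$k\le(r-2)N+s_v$. At least $N-s_v$ selected edges also have
$|e\cap A|=2$. Together these edges contribute at least
$(r-2)(k+N-s_v)\ge(r-1)k-O(s_v)$ to $I$. For $v\in B$, the $k$ pairs come
from selected edges with $|e\cap A|\ge2$, so $k\le N+s_v$. All unselected
edges of $E_v$ then have $|e\cap A|\ge2$ as well. Together these edges
contribute at least $k+(r-2)N-s_v\ge(r-1)k-O(s_v)$. This proves
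\eqref{eq:forced}.

\step{Correcting the degree sum.}
Construct $T_A$ in the same way with $A_0$ and $B_0$ interchanged. By the
integrality of flows, the degree sums on $B_0$ of compatible trimmings
form an interval of integers. This interval omits $2N|B_0|$. Hence either
$T_B$ has too large a sum on $B_0$, or $T_A$ has too large a sum on $A_0$.
By symmetry, assume the former.

If $e(B)$ edges lie inside $B$, then $2N|B|=2e(B)+2I/r$, whereas $T_B$
has degree sum $2e(B)+z+|Y|$ on $B$. Thus the integer $y=2I/r-z$ is less
than $|Y|$. Lemma~\ref{lem:incidence} gives $I\ge rN$, and
\eqref{eq:forced} gives
\[
 y\ge\frac{(r-2)I}{r(r-1)}+\frac{I_Y}{r-1}-o(N)
 \ge\frac{(r-2)N+I_Y}{r-1}-o(N).
\]
At most $I_Y/(r-1)\le y$ edges of $Y$ have only one vertex in $A$. We can
therefore retrim $|Y|-y$ edges of $Y$ inside $A_0$. The new trimming is
admissible and has $2I/r\ge2N$ crossing pairs. Since $I_Y\ge|Y|$, at
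least $(1+2c)N$ of them are plain bridges from $Y$.

Take $\lceil(1+c)N\rceil$ of these plain bridges, including $N$ to serve
as switches. Add arbitrary crossing pairs to reach $2N$ in total. Each
vertex of $X$ lies in at least $N-o(N)$ noncrossing pairs of untangled
edges, and in at most $(1-c)N$ of the added pairs. By (E1), we can
greedily extend the added pairs at their exceptional ends to
edge-disjoint bridges.
\end{proof}

\subsection{Distributing the bad edges}

\begin{lemma}\label{lem:distribute}
For the trimming in Lemma~\ref{lem:bridges}, the bad edges can be
partitioned into sets $P_1,\ldots,P_N$ of size $O(\mu n)$ such that each
$P_j$ has the following properties.
\begin{enumerate}
\item[(i)] Each normal item occurs at most once, each exceptional colour
exactly once, and each vertex of $X$ exactly twice as an end.
\item[(ii)] The pairs form vertex-disjoint paths, of which a positive
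even number join $A_0$ to $B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A switch shares items with at most $2(r+2)\eta N$ other objects. By
Dirac's theorem, the switches can be ordered cyclically so that
consecutive ones share no item. Reserve the items of switch $j$ in both
$P_j$ and $P_{j+1}$, with indices modulo $N$. A switch with one edge will
be placed in one of these parts. A switch with two edges will contribute
one to each. Each part conflicts with fewer than $N/2$ bridges, and each
bridge with fewer than $N/2$ parts. Assign one bridge to each part by a
perfect matching. Call a part \emph{light} if its bridge has no heavy
item.

Next place the other bad edges having either no exceptional item or at
least two. Put each in a light part with fewer than $\mu n$ edges where
none of its items is present or reserved. An edge has at most three
exceptional items after trimming. By (E2) and (E3), at most
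$6\eta N+O(\mu N)$ light parts are unavailable, so this is possible.
Afterwards each exceptional item is still absent from at least $cN/2$
parts.

Every remaining edge has exactly one exceptional item. Treat these items
in turn. For a colour, match its remaining edges to the parts lacking it.
For a vertex, first match an appropriate number of its remaining edges to
the parts where it has degree zero. Then match the rest to the parts
where it has degree one. In these counts, a switch with this item
contributes one to each of its two parts. In each matching problem, the
two sides have equal size, at least $cN/2$. Forbid any repetition of a
normal item. An edge is then forbidden in $O(\mu N)$ parts by (E3). A part
has $O(\mu n)$ items, and so forbids $O(\mu N)$ edges by (E1). All the
matchings therefore exist.

Finally, place switch $N$ arbitrarily. For $j=1,\ldots,N-1$, place switch
$j$ so that $P_j$ has an even degree sum on $A_0$. The same then holds
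for $P_N$, because the trimming is admissible and good edges contribute
an even total. Property (i) holds by construction. Normal vertices have
degree at most one, and the pairs inside $X$ form a matching, so there is
no cycle. The number of paths from $A_0$ to $B_0$ is even, and the bridge
is one of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sharpness was proved in the introduction. By
Theorem~\ref{thm:connected}, we may assume the setting of this section.
Take the parts of Lemma~\ref{lem:distribute}. Let $a_j$ be $|A_0|$ minus
half the degree sum of $P_j$ on $A_0$, and define $b_j$ similarly. Then
$a_j+b_j=n-|P_j|$ is the number of colours absent from $P_j$, all of
which are normal. By admissibility, $\sum_ja_j$ is the number of good
edges inside $A_0$.

\step{Choosing the lists.}
Divide the number of good edges inside $A_0$ in each normal layer as
evenly as possible among its colours. This gives each normal colour a
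target $(1/2+O(\mu))N$. We seek a zero-one matrix, indexed by parts and
normal colours, with row sums $a_j$ and these targets as column sums. A
cell may be nonzero only if its colour is absent from its part. In each
row and column, the proportion of forbidden cells is $O(\mu)$.

By the max-flow min-cut theorem, it suffices to check the following for
every set $R$ of rows and $J$ of columns. The demand of $R$ must not
exceed the demand of $J$ plus the number of allowed cells in
$R\times J^c$. Let $\alpha$ and $\beta$ be the proportions of rows in $R$
and columns in $J$. If $\beta\le0.4$, each row of $R$ has enough allowed
cells outside $J$. If $\alpha\ge0.6$, each column outside $J$ has enough
allowed cells in $R$, which suffices because the total demands agree.
Otherwise the surplus, divided by the total number of cells, is
\[
 \tfrac12\bigl(\beta(1-\alpha)+\alpha(1-\beta)\bigr)-O(\mu)>0.
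\]
So the matrix exists. The colours with a one in row $j$ give a list
$L_j^A$ of $a_j$ layer indices. The other colours absent from $P_j$ give a
list $L_j^B$ of $b_j$ indices. On each side, the total number of
occurrences of a layer equals its number of good edges there.

\step{Completing the cycles.}
Form a matching $M_j^A$ as follows. Join the two ends of each path of
$P_j$ with both ends in $A_0$. Pair up the $A_0$-ends of the paths leading
to $B_0$ arbitrarily. Let $Z_j^A$ consist of the vertices of $A_0$
contained in edges of $P_j$. Apply Proposition~\ref{prop:core} to the
normal layers induced on $A_0$ and the requests $(M_j^A,Z_j^A,L_j^A)$,
with $\theta=\sqrt\mu$ and all arc weights $1/(r(r-1))$. Here
$d/r\le\Delta\le(1+O(\mu))d/r$ and
$\binom{|A_0|-1}{r-1}\le(1+O(\mu))d$. Conditions (C1)--(C3) and (II)
follow from (E3), Lemma~\ref{lem:distribute} and the choice of the lists.

Delete $M_j^A$ from the solution of request $j$ and add $P_j$. Since some
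paths of $P_j$ lead to $B_0$, the result consists of disjoint paths that
cover $A_0\cup X$ and have all their ends in $B_0$. Let $M_j^B$ join the
ends of each of these paths, and define $Z_j^B$ as above. Apply
Proposition~\ref{prop:core} on $B_0$ with the lists $L_j^B$, and replace
each pair of $M_j^B$ by its path.

We obtain $N$ disjoint Hamilton cycles, each using $n/q$ edges from every
layer. The $r$-sets within $P_j$ are distinct. Each new representative
lies in $A_0$ or $B_0$ and has a vertex outside all edges of $P_j$. Thus
all $r$-sets in one cycle are distinct. The cycles use all $nN$ edges and
form the required decomposition.
\end{proof}

\end{document}
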